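\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf Small divisors and completeness of the $\bar\partial$-dressing method for q-difference Darboux-Zakharov-Manakov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The general analytic solution of the matrix q-difference Darboux-Zakharov-Manakov system is constructed. A necessary and sufficient condition on $q$ for solvability of the Goursat problem is found; on the unit circle it is strictly weaker than the Brjuno condition. Under this condition the $\bar\partial$-dressing method is shown to give all analytic solutions precisely when $|q|=1$, $q\neq1$. For almost all such $q$, solutions with entire data are continued meromorphically to a domain determined by Lyapunov exponents of linear lattice problems.
\end{abstract}

\section{Introduction}

This paper deals with the general analytic solution of the q-difference Darboux-Zakharov-Manakov (DZM) system
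\begin{equation}\label{DZM}
\delta_i\delta_jH_k=T_i\big((\delta_jH_i)H_i^{-1}\big)\delta_iH_k+T_j\big((\delta_iH_j)H_j^{-1}\big)\delta_jH_k .
\end{equation}
The indices are distinct and run from $1$ to $N\ge3$, and the $H_i$ are invertible $d\times d$ matrices depending on $y=(y_1,\dots,y_N)$. The operator $T_i$ replaces $y_i$ by $q_iy_i$, and $\delta_i=(T_i-1)/((q_i-1)y_i)$. We take $0<|q_i|\le1$, with $\delta_i=\partial/\partial y_i$ if $q_i=1$. An equivalent first order form is
\begin{equation}\label{first}
\delta_iH_j=(T_iH_i)\beta_{ij},\qquad \delta_k\beta_{ij}=(T_k\beta_{ik})\beta_{kj}.
\end{equation}
The Goursat problem prescribes $\beta_{ij}=b_{ij}(y_i,y_j)$ on the coordinate plane $(y_i,y_j)$ and $H_j=h_j(y_j)$ on the axis $y_j$.

The continuous system goes back to Darboux, and Zakharov and Manakov found it again by dressing \cite{ZM}. Its lattice and q-difference versions were introduced by Bogdanov and Konopelchenko \cite{BK}. They obtained solutions from a nonlocal $\bar\partial$-problem, assumed to be uniquely solvable, and did not determine which solutions arise in this way. The lattice case is now well understood. It describes quadrilateral lattices \cite{DS}, its generic solutions are determinants \cite{B}, and its $\tau$-function is a Fredholm determinant \cite{Dol}. The Goursat problem for lattice and smooth nets is solved locally in \cite{BMS}.

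The q-difference case has an additional difficulty, since for $|q|=1$ power series solutions contain the small divisors $1-q^n$. For linear equations these have been studied since Hardy and Littlewood \cite{HL,DV}. The general convergence theorems for nonlinear equations assume Diophantine conditions of Siegel type; see \cite{GGL} and its references. Let $q=e^{2\pi i\alpha}$, and let $Q_j$ be the denominators of the convergents of $\alpha$. Even for the equation $\delta u=u^2$, $u(0)=1$, convergence requires the Brjuno condition $\sum_j Q_j^{-1}\log Q_{j+1}<\infty$. Indeed, $w=(q-1)yu$ linearizes the polynomial $q(w+w^2)$, so Yoccoz's theorem \cite{Y} applies.

We show that the quadratic system (\ref{first}) behaves better. Put
\[
[n]=1+q+\dots+q^{n-1},\qquad \kappa(q)=\inf_{n\ge1}|[n]|^{1/n},\qquad \kappa_i=\kappa(q_i).
\]
One has $\kappa>0$ for $|q|<1$ and for $q=1$, and $\kappa=0$ at the other roots of unity. For irrational $\alpha$, $\kappa>0$ means that the \emph{terms} of the Brjuno series are bounded. Our results are the following.

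\medskip\noindent
{\bf (A)} \emph{The Goursat problem has a solution holomorphic at $y=0$ for all holomorphic data if and only if $\kappa_i>0$ for all $i$. The solution is then unique and is found from linear equations. If $|b_{ij}|\le1$ in the unit bidisc, then the $\beta_{ij}$ are holomorphic and $|\beta_{ij}|\le12$ in the polydisc
\[
|y_i|<\kappa_i/(96N),\qquad i=1,\dots,N .
\]
The linear dependence on $\kappa_i$ is optimal when the other $q_j$ are fixed.}

\medskip\noindent
{\bf (B)} \emph{Let all $\kappa_i>0$. The $\bar\partial$-dressing of \cite{BK}, as specified in Section 5, gives every solution of (\ref{DZM}) holomorphic at $y=0$ if and only if $|q_i|=1$ and $q_i\ne1$ for all $i$.}

\medskip\noindent
{\bf (C)} \emph{Let $|q_i|=1$ and $|1-q_i^n|^{1/n}\to1$, which holds almost everywhere on the circle, and let the $b_{ij}$ be entire. Then the $\beta_{ij}$ are meromorphic in the domain $\Omega$ where the Lyapunov exponents (\ref{Lyap}) of the planar lattice problems vanish. This is exactly the common domain of convergence of the kernels $F_{ij}$ that linearize the problem. For some data the solution is meromorphic in no larger complete Reinhardt domain.}
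\medskip

To our knowledge (A)--(C) are new, but several of the tools are not. The equation of Section 3 is a q-version of the Marchenko-type equation used by Zakharov \cite{Z}, and (\ref{Krein}) is a q-version of Krein's resolvent identity. Recovering a kernel from a linear Dirac problem follows the idea of Nizhnik \cite{N}. The use of an arbitrary analytic Cauchy kernel as initial datum is due to \cite{BK2}, and the use of (\ref{Euler}) for small divisors to \cite{HL}.

\section{q-difference variables and small divisors}

We write $[n]!=[1]\cdots[n]$, $(q)_n=(1-q)\cdots(1-q^n)$ and $e(x)=\sum x^n/[n]!$. The q-integral is defined on power series by
\[
\int_a^b u^n\,du=\frac{b^{n+1}-a^{n+1}}{[n+1]} .
\]
It inverts $\delta$, and $\int_y^{qy}f\,du=(q-1)yf(y)$. An index $i$ on any of these symbols means $q=q_i$. Matrices carry the operator norm.

The necessity of the condition in (A) is seen on a single axis. Take $b_{13}=1$ and $b_{32}(s,t)=(1-s)^{-1}$. On the axis $y_3$, equation (\ref{first}) reads $\delta_3\beta_{12}=(1-y_3)^{-1}$. It has no formal solution if some $[n]_3$ vanishes. Otherwise $\beta_{12}=\mathrm{const}+\sum y_3^n/[n]_3$, which converges only if $\kappa_3>0$. From now on all $\kappa_i$ are positive.

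The small divisors will be controlled by the nondecreasing sequence
\[
W(n)=\prod_{l=1}^n\max\big(1,|[l]|^{-1}\big),\qquad W(0)=1 .
\]
We claim that
\begin{equation}\label{W}
W(n)\le(8/\kappa)^n,\qquad \frac{W(m)W(n)}{|[m+n+1]|}\le(16/\kappa)^{m+n+1}.
\end{equation}
This is clear for $q=1$, so let $M=|1-q|^{-1}<\infty$. For $1\le n\le M$ we have $|[n]-n|\le\sum_{l<n}l/M\le(n-1)/2$. Hence $|[n]|\ge1$ and $W(n)=1$.

For $n>M$ we use the identity
\begin{equation}\label{Euler}
\sum_{n\ge0}\frac{x^n}{(q)_n}=\exp\sum_{n\ge1}\frac{x^n}{n(1-q^n)} .
\end{equation}
It holds because both sides solve $f(qx)=(1-x)f(x)$, $f(0)=1$. Since $|1-q^n|^{-1}\le M\kappa^{-n}$, the right side is majorized by $(1-x/\kappa)^{-M}$. Evaluating the majorant at $x=\kappa/2$ gives
\[
|(q)_n|^{-1}\le2^{n+M}\kappa^{-n}\le(4/\kappa)^n\qquad(n>M).
\]
Each factor of $W(n)$ is at most $2/|1-q^l|$, so $W(n)\le2^n/|(q)_n|$ for all $n$. The first inequality in (\ref{W}) follows.

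The second follows from the first when $|[m+n+1]|\ge1$. In the opposite case $m+n+1>M$. The Gaussian binomial $(q)_{m+n}/((q)_m(q)_n)$ is a polynomial in $q$ with nonnegative coefficients whose sum is at most $2^{m+n}$. Therefore
\[
\frac{W(m)W(n)}{|[m+n+1]|}\le\frac{4^{m+n}}{|(q)_{m+n}|}\cdot\frac{2}{|1-q^{m+n+1}|}\le(16/\kappa)^{m+n+1}.
\]
In particular $|[n]!|\ge(\kappa/8)^n$, and $e(x)$ converges near zero.

\section{Derivation of DZM equations from a q-integral equation}

Let $F_{ij}(s,t)=\sum F_{ij}^{mn}s^mt^n$, $1\le i,j\le N$, be arbitrary formal series with matrix coefficients. We add a row $F_{0j}(t)=\sum F_{0j}^nt^n$, which does not depend on $s$. Such kernels have the associative product
\[
(A\circ_yB)_{ij}(s,t)=\sum_{k=1}^N\int_0^{y_k}A_{ik}(s,q_ku)B_{kj}(u,t)\,d_ku .
\]
Each integration raises the degree, so the series
\begin{equation}\label{Neumann}
\Gamma(s,t;y)=F+F\circ_yF+F\circ_yF\circ_yF+\cdots
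\end{equation}
is well defined. It satisfies $\Gamma=F+F\circ_y\Gamma=F+\Gamma\circ_yF$.

Let $\Gamma'$ denote the same series at another point $y'$. Then
\[
\Gamma'\circ_{y'}\Gamma=\Gamma'\circ_{y'}(F+F\circ_y\Gamma)=\Gamma'-F+(\Gamma'-F)\circ_y\Gamma=\Gamma'-\Gamma+\Gamma'\circ_y\Gamma ,
\]
that is,
\begin{equation}\label{res}
\Gamma_{ij}(s,t;y')-\Gamma_{ij}(s,t;y)=\sum_k\int_{y_k}^{y'_k}\Gamma_{ik}(s,q_ku;y')\Gamma_{kj}(u,t;y)\,d_ku .
\end{equation}
Taking $y'=T_ky$ (or letting $y'_k\to y_k$ if $q_k=1$), we get
\begin{equation}\label{Krein}
\delta_k\Gamma_{ij}(s,t;y)=\Gamma_{ik}(s,q_ky_k;T_ky)\,\Gamma_{kj}(y_k,t;y).
\end{equation}
For $k\ne i,j$ we may substitute $s=y_i$, $t=y_j$ here. Thus for every $F$ the series
\begin{equation}\label{sol}
\beta_{ij}=\Gamma_{ij}(y_i,y_j;y),\qquad H_j=\Gamma_{0j}(y_j;y)
\end{equation}
solve the system (\ref{first}).

\section{Goursat problem}

A formal solution of the Goursat problem is unique. Indeed, every Taylor coefficient not contained in the data is expressed by (\ref{first}) through coefficients of lower degree.

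To construct the solution we take $F_{ii}=0$ and $F_{0j}=h_j$. Then (\ref{sol}) gives $H_j=h_j$ on the axis $y_j$. On the plane $(y_i,y_j)$ the series $\beta_{ij}$ equals $F_{ij}$ plus terms built from $F_{ij}$ and $F_{ji}$. The part of any given degree of these terms involves only parts of lower degree of $F$. Hence arbitrary formal data $b_{ij}$ correspond to exactly one such kernel $F$. It remains to estimate $F$ and then the series (\ref{Neumann}).

Consider the plane $y=(y_1,y_2)$, the other variables being zero. Let $X_1,X_2$ be the unique formal series in $y_1,y_2,x,t$ such that
\begin{equation}\label{lin}
\begin{aligned}
X_1&=b_{12}(y_1,t)+\int_t^{y_2}b_{12}(y_1,q_2u)X_2(y_1,u)\,d_2u,\\
X_2&=\int_x^{y_1}b_{21}(y_2,q_1u)X_1(u,y_2)\,d_1u .
\end{aligned}
\end{equation}
Equivalently, $\delta_2X_1=(T_2\beta_{12})X_2$ and $\delta_1X_2=(T_1\beta_{21})X_1$, with $X_1=b_{12}(y_1,t)$ at $y_2=t$ and $X_2=0$ at $y_1=x$. Put $f(u)=\Gamma_{12}(u,t;(x,t))$. The solution is
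\begin{equation}\label{X}
\begin{aligned}
X_1&=f(y_1)+\int_x^{y_1}\Gamma_{11}(y_1,q_1u;y)f(u)\,d_1u,\\
X_2&=\int_x^{y_1}\Gamma_{21}(y_2,q_1u;y)f(u)\,d_1u .
\end{aligned}
\end{equation}
The two equations follow from (\ref{Krein}) and the rule
\[
\delta_1\int_x^{y_1}g(u;y)\,d_1u=g(y_1;T_1y)+\int_x^{y_1}\delta_1g(u;y)\,d_1u .
\]
The condition at $y_2=t$ is the identity (\ref{res}) for the points $(x,t)$ and $(y_1,t)$. Since $F_{11}=F_{22}=0$, we have $f(u)=F_{12}(u,t)$ at $x=0$, and $\Gamma_{11}=0$ at $y_2=0$. So the kernel is recovered from the linear problem:
\begin{equation}\label{inv}
F_{12}(s,t)=X_1\big|_{y_1=s,\;y_2=0,\;x=0}.
\end{equation}

Now let $|b_{ij}|\le1$ in the unit bidisc, so that all Taylor coefficients of the data have norm at most one. Set $x=0$. We expand in Jackson's polynomials $\varphi_n=\prod_{l=0}^{n-1}(y_2-q_2^lt)$, which satisfy
\[
\int_t^{y_2}\varphi_n\,d_2y_2=\frac{\varphi_{n+1}}{[n+1]_2},\qquad y_2\varphi_n=\varphi_{n+1}+q_2^nt\varphi_n ,
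\]
and we introduce the norm
\[
\Big\|\sum c_{mnl}\,y_1^m\varphi_nt^l\Big\|=\sum\frac{|c_{mnl}|\,6^{-m-n-l}}{W_1(m)W_2(n)} .
\]
By the definition of $W$, both integrations in (\ref{lin}) have norm at most $1/6$, whatever the small divisors are. Multiplication by $y_1$ has norm at most $1/6$, and multiplication by $y_2$ at most $1/3$. Multiplication by either of the coefficients in (\ref{lin}) therefore has norm at most $\frac65\cdot\frac32$, and each integral operator there has norm at most $3/10$. As $\|b_{12}(y_1,t)\|\le(6/5)^2$, we obtain $\|X_1\|<2$.

At $y_2=0$ the polynomial $\varphi_n$ becomes $t^n$ times a number of modulus at most one. Since $W_2$ is nondecreasing, (\ref{inv}) gives, for this and likewise for every other pair of indices,
\begin{equation}\label{Fest}
|F_{ij}^{mn}|\le2\cdot6^{m+n}\,W_i(m)W_j(n).
\end{equation}

We insert this bound into (\ref{Neumann}). Let $\theta=\max_k96|y_k|/\kappa_k<1/N$. An integration in the direction $k$ joins a power $t^n$ of one factor to a power $s^m$ of the next, and produces the single divisor $[m+n+1]_k$. By (\ref{W}), each integration together with one new factor $F$ contributes at most
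\[
2\sum_k\sum_{m,n}6^{m+n}\,\frac{W_k(m)W_k(n)}{|[m+n+1]_k|}\,|y_k|^{m+n+1}\le\frac{2N\theta}{6(1-\theta)^2}\le\frac34 .
\]
Each of the two outer arguments contributes at most $\sum_m(\theta/2)^m\le6/5$. Consequently the series for $\beta_{ij}$ converges absolutely, and
\[
|\beta_{ij}|\le2\cdot(6/5)^2\cdot\sum_{p\ge0}(3/4)^p<12 .
\]
The same estimate applies to $H_j$ when $|h_j|\le1$ in the unit disc. Arbitrary holomorphic data are reduced to this case by the symmetry $\beta(y)\to\varepsilon\beta(\varepsilon y)$, $H(y)\to cH(\varepsilon y)$. This proves (A), except for the optimality, which is shown in Section 7.

The Taylor coefficients of the solution are continuous in $q$, and the bound is uniform. So the solution tends to that of the Darboux system, uniformly near $y=0$, as $q_i\to1$ along any sequence on which the $\kappa_i$ stay away from zero.

\section{Completeness of $\bar\partial$-dressing}

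Fix distinct points $\lambda_1,\dots,\lambda_N$ and put
\[
E(\lambda)=\prod_ie_i\Big(\frac{y_i}{\lambda-\lambda_i}\Big),\qquad E_j=\prod_{i\ne j}e_i\Big(\frac{y_i}{\lambda_j-\lambda_i}\Big).
\]
The $\bar\partial$-problem of \cite{BK}, with the constant matrices $A_i$ of that paper equal to one, has the integral form
\begin{equation}\label{dbar}
\chi=\eta+S_y\chi,\qquad (S_y\chi)(\lambda)=\iint\frac{\chi(\mu)E(\mu)\,dR(\mu,\nu)\,E(\nu)^{-1}}{\lambda-\nu}.
\end{equation}
As in \cite{BK}, the kernel $R$ vanishes when either argument is near $\infty$ or near one of the $\lambda_i$. It is either a bounded density or a finite measure whose supports in $\mu$ and in $\nu$ are disjoint. For small $y$, the operator $S_y$ is then bounded on continuous functions on the $\mu$-support, and it is holomorphic in $y$. Unique solvability means that $1-S_0$ is invertible. The dressing solution is
\[
H_j=\chi(\lambda_j)E_j,\qquad\text{where }\eta=1 .
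\]

We first find its kernel $F$. Let $\chi_0(\lambda)$ and $\chi_0(\lambda,\nu)$ be the solutions at $y=0$ with $\eta=1$ and $\eta=(\lambda-\nu)^{-1}$. For $\lambda$ near $\lambda_j$ and $\nu$ near $\lambda_k$, define the holomorphic functions
\[
C_{0j}=\chi_0(\lambda),\qquad C_{kj}=\chi_0(\lambda,\nu)\quad(k\neq j),\qquad C_{jj}=\chi_0(\lambda,\nu)-\frac1{\lambda-\nu}.
\]
Let $C_{0j}^n$ and $C_{kj}^{mn}$ be their coefficients at $(\lambda-\lambda_j)^n$ and $(\nu-\lambda_k)^m(\lambda-\lambda_j)^n$. We will show that the dressing solution is (\ref{sol}), with $F$ given by
\begin{equation}\label{Laplace}
C_{kj}^{mn}=[m]_k!\,\ell_j(n)F_{kj}^{mn},\qquad C_{0j}^n=\ell_j(n)F_{0j}^n,
\end{equation}
where $\ell(n)=(-1)^nq^{-n(n-1)/2}[n]!$.

For small $y$ the function $\Psi=\chi E$ is defined outside small discs around the $\lambda_k$. Let $p_k=\sum_mp_k^m(\lambda-\lambda_k)^{-m-1}$ be the negative part of its Laurent series around $\lambda_k$. The difference $\Psi-S_0\Psi$ is holomorphic outside the discs and tends to $1$ at infinity, so it equals $1+\sum p_k$. Write each $p_k$ as a Cauchy integral around its disc and invert $1-S_0$. This gives
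\[
\Psi(\lambda)=\chi_0(\lambda)+\sum_k\frac1{2\pi i}\oint p_k(\nu)\chi_0(\lambda,\nu)\,d\nu .
\]
Thus the Laurent series $\Psi_j$ of $\Psi$ in $z=\lambda-\lambda_j$ has two properties:
\begin{align}
\Psi_j&=p_j+\sum_nz^n\Big(C_{0j}^n+\sum_{k,m}p_k^mC_{kj}^{mn}\Big),\label{graph}\\
\Psi_j&=e_j(y_j/z)\big(H_j+O(z)\big).\label{norm}
\end{align}
These properties determine the $\Psi_j$, and hence the $H_j$, as formal series in $y$. For if there were two solutions, the terms of lowest order in $y$ of their difference would have no negative powers of $z$ by (\ref{norm}), and so would vanish by (\ref{graph}).

It therefore suffices to exhibit one formal solution. Let $\rho_j(t)=\Gamma_{0j}(t;y)$, let $\Lambda_j$ be the linear map $t^n\mapsto\ell_j(n)z^n$, and set
\[
\Psi_j=\int_0^{y_j}\rho_j(q_ju)\,z^{-1}e_j(u/z)\,d_ju+\Lambda_j\rho_j .
\]
Here $[m]_j!\,p_j^m=\int_0^{y_j}\rho_j(q_ju)u^m\,d_ju$. By (\ref{Laplace}), condition (\ref{graph}) is then $\Lambda_j$ applied to the row $0$ of the equation $\Gamma=F+\Gamma\circ_yF$.

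To check (\ref{norm}) we omit the index $j$ and put $\pi(u,z)=\sum_l(-zT^{-1}\delta)^l\rho(u)$, with $T$ and $\delta$ acting on $u$. Since $\delta e(u/z)=z^{-1}e(u/z)$,
\[
\delta\big(\pi\,e(u/z)\big)=z^{-1}e(u/z)\,T(\pi+zT^{-1}\delta\pi)=z^{-1}e(u/z)\rho(qu).
\]
Also $\pi(0,z)=\Lambda\rho$, because $(-T^{-1}\delta)^nu^n=\ell(n)$. Integration gives $\Psi_j=\pi(y_j,z)\,e_j(y_j/z)$. This is (\ref{norm}) with $H_j=\pi(y_j,0)=\Gamma_{0j}(y_j;y)$, as claimed.

Next we show that any convergent series $C_{0j},C_{kj}$ come from a kernel $R$. Let $\Sigma_1$ and $\Sigma_2$ be the unions of the circles of radii $\varepsilon$ and $2\varepsilon$ around the points $\lambda_k$, with $\varepsilon$ small. Let $\Sigma_\infty$ be a large circle centred at $0$. For $\mu$ near $\lambda_k$ and $\nu$ near $\lambda_j$ put $r_0(\nu)=C_{0j}(\nu)-1$ and
\[
r(\mu,\nu)=C_{kj}(\mu,\nu)-\frac1{\nu-\mu}\quad(k\ne j),\qquad r(\mu,\nu)=C_{jj}(\mu,\nu)\quad(k=j).
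\]
Define $R$ by
\[
(S_0f)(\lambda)=\frac1{(2\pi i)^2}\oint_{\Sigma_2}\frac{d\nu}{\nu-\lambda}\Big[\oint_{\Sigma_1}f(\mu)r(\mu,\nu)\,d\mu+\oint_{\Sigma_\infty}f(\mu)r_0(\nu)\frac{d\mu}{\mu}\Big].
\]
The function $S_0f$ is holomorphic inside $\Sigma_2$ and zero outside. Hence $S_0^2=0$, and (\ref{dbar}) is uniquely solvable, with $\chi=\eta+S_0\eta$ at $y=0$. Cauchy's formula gives $\chi_0(\lambda)=1+r_0(\lambda)$ and $\chi_0(\lambda,\nu)=(\lambda-\nu)^{-1}+r(\nu,\lambda)$ near the points $\lambda_k$, which are the prescribed functions.

\emph{The dressing solutions are therefore exactly the solutions (\ref{sol}) for which the series (\ref{Laplace}) converge.}

Let all $|q_i|=1$ and $q_i\ne1$. Then $|\ell_i(n)|=|[n]_i!|\le(2/|1-q_i|)^n$, so the series (\ref{Laplace}) converge whenever $F$ does. By (\ref{W}) and (\ref{Fest}), every holomorphic solution has a convergent kernel $F$. So every holomorphic solution is a dressing solution.

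Suppose instead that $|q_2|<1$ or $q_2=1$, so that $|\ell_2(n)|^{1/n}\to\infty$. Consider the holomorphic solution
\[
\beta_{12}=\frac1{1-y_1y_2},\qquad H_2=1+\int_0^{y_1}\frac{d_1u}{1-uy_2},
\]
with the other $\beta_{ij}$ zero and the other $H_j$ equal to one. Assume that it is a dressing solution, and restrict it to the plane $(y_1,y_2)$. The diagonal kernels $F_{ii}$ may now be nonzero.

The lowest homogeneous part of $\beta_{21}$ is that of $F_{21}$, so $F_{21}=0$. Each term of (\ref{Neumann}) for $\Gamma_{12}$ then consists of some factors $F_{11}$, one factor $F_{12}$, and some factors $F_{22}$. Hence
\[
\beta_{12}=\sum_{m,n}\big(y_1^m+O(y_1^{m+1})\big)F_{12}^{mn}\big(y_2^n+O(y_2^{n+1})\big),
\]
where the first bracket depends only on $y_1$ and the last only on $y_2$. The coefficient matrix of $\beta_{12}$ is the identity, and it differs from $(F_{12}^{mn})$ by a lower unitriangular factor on the left and an upper unitriangular factor on the right. Thus $\det(F_{12}^{mn})_{m,n<p}=1$ for every $p$, and
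\[
\det(C_{12}^{mn})_{m,n<p}=\prod_{n<p}\big([n]_1!\,\ell_2(n)\big)^d .
\]
The left side is $e^{O(p^2)}$ at most, since $C_{12}$ converges. The right side grows faster than any $e^{cp^2}$, since $|[n]_1!|\ge(\kappa_1/8)^n$. This contradiction completes the proof of (B). Its negative half uses the assumption of \cite{BK} that $R$ vanishes near the $\lambda_i$; we make no claim about kernels that only decay there.

\section{Analytic continuation}

We now adopt the assumptions of (C). They imply $|[n]_i|^{-1}=e^{o(n)}$, so q-integration preserves holomorphy in a disc. By (\ref{Euler}) they also imply
\begin{equation}\label{poch}
|(q_i)_n|^{-1}\le c_\varepsilon e^{\varepsilon n}\quad\text{for every }\varepsilon>0 .
\end{equation}
Let $F$ be the kernel of Section 4. Let $\Omega_F$ be the set of $y$ such that $(y_i,y_j)$ lies in the open domain of convergence of $F_{ij}$ for all $i\neq j$.

Take $\sigma\in\Omega_F$ with positive coordinates. For $|y_k|<\sigma_k$ consider the infinite matrices
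\[
\hat F_{(k,m),(l,n)}=F_{kl}^{mn}\sigma_k^m\sigma_l^n,\qquad \hat P_{(k,n),(k,m)}=\frac{q_k^n\,y_k^{m+n+1}}{[m+n+1]_k\,\sigma_k^{m+n}},
\]
the other entries of $\hat P$ being zero. Their entries are absolutely summable, so they define trace class operators on $\ell^2$ that depend holomorphically on $y$. The series (\ref{Neumann}) is the expansion of $(1-\hat F\hat P)^{-1}\hat F$ in the monomials $(s/\sigma_i)^m(t/\sigma_j)^n$. The Fredholm determinant
\[
\tau(y)=\det\big(1-\hat F\hat P(y)\big)
\]
is holomorphic, and so is $\tau\cdot(1-\hat F\hat P)^{-1}$. We have $\tau(0)=1$, and the Taylor series of $\tau$ does not depend on $\sigma$. Hence $\tau\Gamma_{ij}$ is holomorphic for $|s|<\sigma_i$, $|t|<\sigma_j$, $|y_k|<\sigma_k$. In particular $\tau\beta_{ij}$ is holomorphic throughout $\Omega_F$.

It remains to find $\Omega_F$ from the data. For $z=(z_1,z_2)$ and integers $a,c\ge0$, put $x=z_1$ and $t=q_2^cz_2$ in (\ref{lin}). On the lattice of points $y=(q_1^mz_1,q_2^nz_2)$ these equations become the explicit recursion
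\begin{align*}
X_1(y)&=X_1(T_2y)-(q_2-1)y_2\,b_{12}(y_1,q_2y_2)X_2(y),\\
X_2(T_1y)&=X_2(y)+(q_1-1)y_1\,b_{21}(y_2,q_1y_1)X_1(y),
\end{align*}
which starts from $X_1=b_{12}$ at $n=c$ and $X_2=0$ at $m=0$. Let $G_{ac}(z)$ be the value of $X_1$ at $m=a$, $n=0$. It is computed in finitely many steps without divisions, and so is entire. Define the Lyapunov exponent
\begin{equation}\label{Lyap}
L_{12}(r_1,r_2)=\limsup_{a+c\to\infty}\frac1{a+c}\,\log^+\max_{|z_i|\le r_i}|G_{ac}(z)|,
\end{equation}
and similarly $L_{ij}$. The domain $\Omega$ is the union of the open polydiscs with radii $r$ such that $L_{ij}(r_i,r_j)=0$ for all $i\ne j$. We show that $\Omega=\Omega_F$.

Substitute $y=(w_1z_1,z_2)$, $x=z_1$, $t=w_2z_2$ in the series $X_1$. The result has the form $\sum z_1^mz_2^nP_{mn}(w_1,w_2)$, where $P_{mn}$ is a polynomial of degree at most $m$ in $w_1$ and at most $n$ in $w_2$. By (\ref{inv}), its coefficient at $w_1^mw_2^n$ is $F_{12}^{mn}$. Its value at $(q_1^a,q_2^c)$ is the corresponding Taylor coefficient of $G_{ac}$. Lagrange interpolation at these nodes and Cauchy's inequalities give
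\[
|F_{12}^{mn}|\le\sum_{a=0}^m\sum_{c=0}^n\frac{r_1^{-m}r_2^{-n}\max_{|z_i|\le r_i}|G_{ac}|}{|(q_1)_a(q_1)_{m-a}(q_2)_c(q_2)_{n-c}|}.
\]
If $L_{12}(r_1,r_2)=0$, then by (\ref{poch}) the series $F_{12}$ converges in the open bidisc with radii $r_1,r_2$. So $\Omega\subset\Omega_F$.

Conversely, let $F_{12}$ and $F_{21}$ converge in this bidisc. In the plane $(y_1,y_2)$ the construction of $\tau$ involves only these two kernels. By (\ref{X}), the product $\tau(y_1,y_2)\tau(x,t)X_1$ is holomorphic for $|y_1|,|x|<r_1$ and $|y_2|,|t|<r_2$. Therefore
\[
G_{ac}=\Theta_{ac}/D_{ac},\qquad D_{ac}(z)=\tau(q_1^az_1,z_2)\,\tau(z_1,q_2^cz_2),
\]
where on any smaller closed bidisc $\Theta_{ac}$ and $D_{ac}$ are holomorphic and bounded by a constant $B\ge1$ independent of $a,c$.

Since $D_{ac}(0)=1$, the mean of $\log|D_{ac}|$ over the boundary torus is nonnegative. So the mean of $\log^+|D_{ac}|^{-1}$ is at most $\log B$, and the mean of $\log^+|G_{ac}|$ is at most $2\log B$. The function $\log^+|G_{ac}|$ is plurisubharmonic, and Poisson's inequality bounds it on compact subsets of the interior, uniformly in $a,c$. Hence $L_{12}$ vanishes at all smaller radii, and $\Omega_F\subset\Omega$. This proves (C), apart from its last sentence.

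\section{Exact solutions}

Two families of solutions show that the domains in (A) and (C) are sharp.

First let $b_{12}=b_{23}=1$ and $b_{31}(s,t)=s^{m-1}$, with the other data zero. Formulae (\ref{lin}) and (\ref{inv}) give $F_{ij}=b_{ij}$. The series (\ref{Neumann}) is geometric, and
\[
\beta_{12}=\big(1-y_1y_2y_3^m/[m]_3\big)^{-1}.
\]
Suppose that all solutions with data bounded by one are holomorphic in a polydisc with radii $r_i\le1$. Then $r_1r_2r_3^m\le|[m]_3|$ for every $m$, and so $r_1r_2r_3\le\kappa_3$. With $r_1,r_2$ fixed, the radius $r_3$ is at most a constant times $\kappa_3$. This is the optimality asserted in (A).

Now let the $b_{ij}$ be constant matrices, and let the $q_i$ be as in (C). Iteration of (\ref{lin}) gives
\[
F_{12}(s,t)=\sum_{n\ge0}\frac{(-st)^nq_2^{n(n-1)/2}}{[n]_1!\,[n]_2!}\,(b_{12}b_{21})^nb_{12}.
\]
Here $|(q_i)_n|^{1/n}\to1$. The lower bound is (\ref{poch}), and the upper bound follows from the equidistribution of $q_i^n$, since $\log|1-z|$ has mean zero on the circle. Denoting the spectral radius by $\operatorname{spr}$, we obtain
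\[
\Omega=\big\{\,y:\ |(1-q_i)(1-q_j)y_iy_j|\operatorname{spr}(b_{ij}b_{ji})<1\ \text{ for all } i\ne j\,\big\}.
\]

In particular, take $q_1=q_2=q$ and $b_{12}=b_{21}=b_{13}=1$, with the other data zero. The system reduces to $\delta_2\beta_{13}=\beta_{23}$, $\delta_1\beta_{23}=\beta_{13}$. Its solution is $\beta_{13}=J((1-q)^2y_1y_2)$, where
\[
J(x)=\sum_{n\ge0}\frac{x^n}{(q)_n^2},\qquad J(q^2x)=2J(qx)-(1-x)J(x).
\]
The radius of convergence of $J$ is one. If $J$ were meromorphic in a larger disc, its poles on the unit circle would form a finite nonempty set. But by the functional equation, for each pole $p$ one of the points $p/q$, $p/q^2$ is also a pole, and this produces infinitely many. So $\beta_{13}$ is meromorphic in no complete Reinhardt domain larger than $\Omega$, which completes (C). For special data the solution can extend beyond $\Omega$, as happens here if $b_{13}$ is replaced by zero.

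Finally, let $|q_i|=1$, $q_i\ne1$, $\kappa_i>0$, and fix $y$ in the polydisc of (A). The functions
\[
B_{ij}(n)=(q_i-1)q_i^{n_i}y_i\,\beta_{ij}(q_1^{n_1}y_1,\dots,q_N^{n_N}y_N),\qquad n\in\mathbb Z^N,
\]
solve the lattice DZM system $\Delta_kB_{ij}=(T_kB_{ik})B_{kj}$, where $T_k$ now shifts $n_k$ by one and $\Delta_k=T_k-1$. They are bounded quasi-periodic solutions that depend on $N(N-1)$ arbitrary holomorphic matrix functions of two variables. Their frequencies need not be Brjuno numbers and need not satisfy any joint Diophantine condition.

\end{document}
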